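\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\delbar}{\bar{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\ind}{index}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Hofer length and an energy inequality]{Morse theory for the Hofer length functional via an energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev proved that on a monotone symplectic manifold a robust Ustilovsky geodesic of the positive Hofer length has, after a small perturbation, a local unstable manifold which is non-trivial in rational relative homotopy. We give a short proof, in which the geodesic is not perturbed and the local unstable manifold is arbitrary. The transversality part of the original argument is replaced by a single energy inequality, valid for all maps and not only for solutions. Its second order term bounds the linearized parametric Cauchy--Riemann operator from below by minus the Hessian of the Hofer length.
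\end{abstract}
\maketitle

\section{Introduction}

Geodesics of Hofer's metric are one of the few general sources of cycles in the path spaces of $\Ham(M,\omega)$. A geodesic of Morse index $k$ is the top of a $k$-disk of shorter paths, and one asks whether this disk can be pushed, relative to its boundary, below the length of the geodesic. For $k=0$ this asks whether the geodesic is minimizing in its homotopy class, and holomorphic curves give many criteria, see for example \cite{McDuffSlimowitz, OhChain, KermanLalonde}. The case $k>0$ was taken up by Savelyev, first for circle actions \cite{SavVirtual} and then for Ustilovsky geodesics \cite{SavMorse}. The main theorem of \cite{SavMorse} says that the disk is essential under a Floer theoretic hypothesis called robustness, provided that one may perturb the geodesic.

The proof there counts solutions of a Cauchy--Riemann equation parametrized by the disk. There is exactly one solution, and the difficulty is to make it regular. This takes four steps. The geodesic is replaced by one whose Hamiltonian is quadratic near its maximum. An integrability argument shows that the fiberwise linearized operator is injective. The family of Hamiltonian connections is then perturbed so as to cover the cokernel. Finally the first variation of an area functional on connections is computed, to check that no new solutions appear. The later version for closed geodesics on surfaces \cite{SavInj} relies on the same perturbation of connections.

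We show that all four steps can be omitted, because the solution is regular to begin with. To see this we differentiate an energy inequality twice, as Seidel does for horizontal sections of a fixed fibration \cite{SeidelLES}, but we let the Hamiltonian path vary together with the map.

\subsection{The positive Hofer length and its geodesics}\label{sec.hofer}

Throughout, $(M^{2n},\omega)$ is closed, connected and monotone: $[\omega]=\lambda c_1$ on $\pi_2(M)$ for some $\lambda\geq 0$. Our sign convention is $\omega(X_H,\cdot)=-dH$, and Hamiltonians generating paths have mean zero at each time. Let $\cP_\phi$ be the space of smooth paths $p:[0,1]\to\Ham(M,\omega)$ from $id$ to $\phi$, with the $C^\infty$ topology. If $G$ generates $p$, put
\[
L^+(p)=\int_0^1\max_M G_t\,dt,\qquad \cP_{\phi,E}=\{p\in\cP_\phi \mid L^+(p)\leq E\}.
\]

\begin{definition}
A path $\gamma\in\cP_\phi$ is an \textbf{Ustilovsky geodesic} if there is a point $x_{\max}$ which, at every time, is the unique maximum of the generating function and is a non-degenerate critical point of it.
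\end{definition}

Such a path is a smooth critical point of $L^+$ \cite{Ustilovsky}. Its \emph{index} is the largest dimension of a subspace on which the Hessian of $L^+$ is negative definite.

To have periodic Hamiltonians, fix a smooth non-decreasing $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and let $H^p$ generate $p\circ\chi$. We still have $L^+(p)=\int_0^1\max H^p_t\,dt$. Write $H=H^\gamma$, and suppose that $\phi$ is Floer non-degenerate, that is, all contractible $1$-periodic orbits of $H$ are non-degenerate. Let $(CF(\gamma),d)$ be the rational Floer complex of $H$ and of a regular family $J=\{J_t\}$ of compatible almost complex structures. Its generators $x$ are orbits with capping disks $\bar x$. The action is
\[
\cA(x)=\int_0^1H_t(x(t))\,dt-\int\bar x^*\omega ,
\]
and $\mu(x)$ is the Conley--Zehnder degree, normalized to be the Morse index for small Morse functions. Let $o_{\max}$ be the constant orbit at $x_{\max}$ with the constant disk. Then
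\[
\cA(o_{\max})=L^+(\gamma).
\]

\begin{definition}[\cite{SavMorse}]
An Ustilovsky geodesic $\gamma$ is \textbf{robust} if $\phi$ is Floer non-degenerate and, for every chain $c\in CF(\gamma)$, the coefficient $\langle dc,o_{\max}\rangle$ of $o_{\max}$ in $dc$ is zero.
\end{definition}

Like \cite{SavMorse}, we take the following index formula as known. It is a statement about the linearized flow at $x_{\max}$, and its proof involves no holomorphic curves.

\begin{theorem}[\cite{SavIndex}]\label{thm.index}
If $o_{\max}$ is non-degenerate, the index of the Ustilovsky geodesic $\gamma$ is $|\mu(o_{\max})-2n|$.
\end{theorem}

\subsection{Statement of the main theorem}

\begin{definition}[\cite{SavMorse}]
Let $\gamma$ be an Ustilovsky geodesic of index $k$. A \textbf{local unstable manifold} at $\gamma$ consists of a number $0<E<L^+(\gamma)$ and a smooth map $f:(B^k,\partial B^k)\to(\cP_\phi,\cP_{\phi,E})$ with $f(0)=\gamma$, such that $0$ is the unique maximum of $L^+\circ f$ and is non-degenerate.
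\end{definition}

To obtain one, take a smooth family through $\gamma$ tangent to a maximal negative subspace of the Hessian, and restrict it to a small ball. The number $E$ may then be taken as close to $L^+(\gamma)$ as we like.

\begin{theorem}\label{thm.main}
Let $(M,\omega)$ be monotone, let $\gamma\in\cP_\phi$ be a robust Ustilovsky geodesic of index $k$, and let $(f,E)$ be any local unstable manifold at $\gamma$. Then
\begin{equation}\label{eq.main}
0\neq f_*[B^k,\partial B^k]\in H_k\big(\cP_\phi,\{L^+<L^+(\gamma)\};\Q\big).
\end{equation}
In particular $0\neq[f]\in\pi_k(\cP_\phi,\cP_{\phi,E})\otimes\Q$.
\end{theorem}

The last assertion follows from \eqref{eq.main} by the Hurewicz map. For $k=2$ one abelianizes before tensoring. For $k\leq1$, where there is no group, \eqref{eq.main} gives the assertion its meaning.

Theorem 1.6 of \cite{SavMorse} asserts that $[f]\neq0$ for some local unstable manifold $(f,E)$ at some robust geodesic $\gamma'$ arbitrarily $C^\infty$-close to $\gamma$, with $E$ arbitrarily close to $L^+(\gamma')$. We obtain this with $\gamma'=\gamma$. A map into $\{L^+<L^+(\gamma)\}$ represents zero in \eqref{eq.main}, so we also get the following.

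\begin{corollary}
Every map of pairs $f':(B^k,\partial B^k)\to(\cP_\phi,\cP_{\phi,E})$ homotopic to $f$ has $\max L^+\circ f'\geq L^+(\gamma)$. In particular a robust Ustilovsky geodesic of index $0$ minimizes $L^+$ in its homotopy class.
\end{corollary}

\subsection{Outline of the argument}\label{sec.outline}

Let $\cP$ be the path component of $\gamma$ in $\cP_\phi$. For $p\in\cP$, the loop
\[
g^p_t=p(\chi(t))\circ\gamma(\chi(t))^{-1}
\]
takes each generator $x$ of $CF(\gamma)$ to a capped orbit $g^px$ of $H^p$ with the same action and degree, see Section \ref{sec.floer}.

Write $z=e^{2\pi(s+it)}$ on $\C\setminus\{0\}$, and fix a smooth non-decreasing function $\beta(s)$ equal to $0$ for $s\leq0$ and to $1$ for $s\geq1$. Choose compatible almost complex structures $J^p_{s,t}$, depending smoothly on $(p,s,t)$, equal to $J_0$ for $s\leq0$ and to $(g^p_t)_*J_t$ for $s\geq1$. For instance, interpolate the two metrics using $\beta$ and apply the usual retraction from metrics to compatible structures. For $u:\C\to M$ put
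\begin{equation}\label{eq.delbar}
\delbar_pu=\partial_su+J^p_{s,t}\big(\partial_tu-\beta(s)X_{H^p_t}(u)\big).
\end{equation}
Call a smooth map $u:\C\to M$ a \emph{$p$-cap of $x$} if, as $s\to\infty$, it converges to the orbit of $g^px$ exponentially with all derivatives, and as a capping disk it represents $g^px$. A cap is not required to solve any equation. Let $\|\cdot\|$ be the $L^2(ds\,dt)$ norm for the metrics $\omega(\cdot,J^p_{s,t}\cdot)$.

\begin{lemma}\label{lemma.energy}
Every $p$-cap $u$ of $x$ satisfies
\begin{equation}\label{eq.energy}
\|\partial_su\|^2+2\big(\cA(x)-L^+(p)\big)\leq\|\delbar_pu\|^2 .
\end{equation}
\end{lemma}

For a smooth map $F$ from a compact manifold $W$ to $\cP$, let
\[
\cM(F,x)=\{(w,u)\mid w\in W,\ u\text{ is an $F(w)$-cap of $x$},\ \delbar_{F(w)}u=0\}.
\]
A point of this space is \emph{regular} if the linearization of the equation in the pair $(w,u)$ is onto. Let $u_{\max}$ be the constant map at $x_{\max}$.

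\begin{proposition}\label{prop.regular}
Let $f$ be a local unstable manifold at an Ustilovsky geodesic $\gamma$ of index $k$, with $\phi$ Floer non-degenerate. Then $\cM(f,o_{\max})$ is the single point $(0,u_{\max})$, and the linearization at this point is an isomorphism. Moreover $\mu(o_{\max})=2n+k$.
\end{proposition}

Uniqueness is \eqref{eq.energy} applied to solutions, and regularity is \eqref{eq.energy} applied to maps near the solution. The theorem then follows by the usual cobordism argument. If some multiple $N\cdot f$ bounds, the bounding family gives a one-dimensional moduli space with $N$ boundary points of the same sign. Its other ends are broken curves, and their count is a coefficient $\langle dc,o_{\max}\rangle$, which is zero by robustness. Monotonicity is needed only to exclude spheres in this last step.

\section{Acknowledgements}

The theorem is Savelyev's, and so is the plan of counting solutions over $f$ and cancelling broken curves by robustness \cite{SavVirtual, SavMorse}. Uniqueness of the solution by positivity of energy is also in these papers, and is attributed in \cite{SavVirtual} to Seidel. For $k=0$ compare \cite{OhChain, KermanLalonde}. The device of proving regularity by taking the second derivative of an energy identity is from Seidel \cite[Section 2]{SeidelLES}. What we add is its use in the directions of the path space, which gives the estimate \eqref{eq.linear} below.

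\section{Preliminaries and notation}

Everything in this section is standard.

\subsection{Floer complexes and Hamiltonian loops}\label{sec.floer}

We identify two capping disks of an orbit when they differ by a sphere with $c_1=0$, and hence with $\omega=0$. A generator is then determined by its orbit and its degree. (Robustness for the complex which distinguishes all homotopy classes of disks implies robustness for this one, by adding coefficients.) Attaching a sphere $A$ lowers $\cA$ by $\omega(A)$ and $\mu$ by $2c_1(A)$. The differential counts index $1$ solutions of
\[
\partial_su+J_t(\partial_tu-X_{H_t}(u))=0
\]
modulo translation, with signs. A solution is \emph{non-trivial} if it depends on $s$. It then strictly lowers the action, and by regularity of $J$ it has index at least $1$.

The substitution $u=g^p_t\,u'$ turns Floer's equation for $(H^p,(g^p_t)_*J_t)$ into that for $(H,J)$ \cite{SeidelPi1}. To define $g^px$, choose a path $p_\tau$ in $\cP$ from $\gamma$ to $p$ and extend the disk of $x$ by the cylinder $g^{p_\tau}_t(x(t))$. The orbit stays non-degenerate along the way, so its degree is unchanged. Its action is unchanged because the Hamiltonians have mean zero \cite{OhNorm}. Since the degree determines the capping, $g^px$ does not depend on the path $p_\tau$.

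If the generating function of $\gamma$ is periodic to begin with, the loop $\gamma(\chi(t))\gamma(t)^{-1}$, which fixes $x_{\max}$, identifies its Floer complex with that of $H$ in the same way. So the use of $\chi$ does not affect robustness.

\subsection{Moduli spaces of caps}\label{sec.moduli}

Let $W$ be a compact oriented manifold, possibly with boundary, and let $F:W\to\cP$ be smooth. A \emph{perturbation} is a smooth family of functions $K_{w,s,t}$ on $M$ which vanishes for $s\notin(0,1)$ and for $w\in\partial W$. It need not be small. Define $\cM_K(F,x)$ by adding $K_{w,s,t}$ to the Hamiltonian $\beta(s)H^{F(w)}_t$ in \eqref{eq.delbar}.

These are parametrized Piunikhin--Salamon--Schwarz moduli spaces \cite{PSS}. On $s\geq1$ the substitution above makes the equation, the asymptotic orbit and the asymptotic operator independent of $w$. So the usual theory applies, and gives the following; see \cite{Salamon}, \cite[Chapters 8 and 12]{McDuffSalamon}, and \cite{FloerHofer} for orientations. Sobolev spaces on $\C$ are taken for a metric which is cylindrical at infinity.

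\begin{enumerate}
\item[(F1)] The linearization at a point of $\cM_K(F,x)$, defined on $T_wW\oplus W^{1,q}$ with $q>2$, is Fredholm of index $\dim W+2n-\mu(x)$. Elements of its kernel are smooth and decay exponentially with their derivatives.

\item[(F2)] For generic $K$, all points with $w\notin\partial W$ are regular, for all $x$. If also all points of $\cM(F|_{\partial W},x)$ are regular, then $\cM_K(F,x)$ is an oriented manifold whose oriented boundary is $\cM(F|_{\partial W},x)$, up to an overall sign.

\item[(F3)] A sequence in $\cM_K(F,y)$ has a subsequence which either converges or \emph{degenerates}. In the second case the limit consists of a point of some $\cM_K(F,x)$, together with a non-empty collection of non-trivial Floer trajectories $u_j$ of $(H,J)$ and non-constant holomorphic spheres $A_i$. We have $\cA(x)>\cA(y)$ and
\begin{equation}\label{eq.indexsum}
\mu(x)-\mu(y)=\sum_j\ind u_j+2\sum_ic_1(A_i).
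\end{equation}

\item[(F4)] Suppose $\cM_K(F,y)$ has expected dimension one. A regular point of $\cM_K(F,x)$ with $w\notin\partial W$, followed by an index $1$ trajectory from $x$ to $y$, is the limit of exactly one end of $\cM_K(F,y)$. The sign of this end is the product of the two signs, up to an overall sign.
\end{enumerate}

\subsection{Bordism}\label{sec.bordism}

By the Pontryagin--Thom construction and Serre's finiteness theorem \cite{Serre}, the framed bordism of a pair of spaces $(X,Y)$ is rationally isomorphic to its homology. Suppose that $f:(B^k,\partial B^k)\to(X,Y)$ represents zero in $H_k(X,Y;\Q)$. Then for some $N\geq1$ there are a compact oriented $(k+1)$-manifold $W$, whose boundary contains $N$ disjoint positively oriented copies of $B^k$, and a map $F:W\to X$ which equals $f$ on each copy and sends the rest of $\partial W$ into $Y$. (If $k\geq2$ and $N[f]=0$ in $\pi_k(X,Y)$, this is immediate, with $W$ a ball.)

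\section{The proofs}

From now on we write $o=o_{\max}$ and $L=L^+(\gamma)=\cA(o)$.

\begin{proof}[Proof of Lemma \ref{lemma.energy}]
Put $V=\partial_tu-\beta X_{H^p_t}(u)$. Pointwise,
\begin{align*}
|\delbar_pu|^2&=|\partial_su|^2+|V|^2-2\,\omega(\partial_su,V),\\
\omega(\partial_su,V)&=\omega(\partial_su,\partial_tu)-\beta(s)\,\partial_s\big(H^p_t(u)\big).
\end{align*}
Integrate the second line by parts in $s$. The area of $u$ and the boundary term at $s=+\infty$ add up to minus the action of $g^px$, which is $-\cA(x)$. Since $\beta'\geq0$ and $\int\beta'\,ds=1$, we get
\[
\iint\omega(\partial_su,V)\,ds\,dt=-\cA(x)+\iint\beta'(s)H^p_t(u)\,ds\,dt\leq L^+(p)-\cA(x).
\]
Substitute this in the integral of the first line and discard $\|V\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.regular}]
As $x_{\max}$ is a critical point of each $H_t$, the pair $(0,u_{\max})$ is a solution. For any $(b,u)\in\cM(f,o)$, the lemma gives
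\[
\|\partial_su\|^2+2\big(L-L^+(f(b))\big)\leq0 .
\]
Both terms are non-negative, so both vanish. Hence $b=0$, and $u$ is independent of $s$ and equal to its limit $x_{\max}$.

To linearize, identify a neighborhood of $x_{\max}$ with a neighborhood of $0\in\R^{2n}$. For small $b$ let $y_b(t)=g^{f(b)}_t(x_{\max})$. This is a periodic orbit of $H^{f(b)}$, and $y_0=0$. The maps
\[
u_{b,\xi}=\xi+\beta(s)\,y_b(t),\qquad (b,\xi)\in\R^k\times W^{1,q}(\C,\R^{2n})\text{ small},
\]
give a chart near $(0,u_{\max})$ for the space of maps with the prescribed asymptotics. The linearization $D$ is the derivative at the origin of $(b,\xi)\mapsto\delbar_{f(b)}u_{b,\xi}$.

Fix $v\in\R^k$ and a smooth $\xi$ with compact support in $\C$, and put $u_\epsilon=u_{\epsilon v,\epsilon\xi}$. This is an $f(\epsilon v)$-cap of $o$, since it is obtained from $u_{\max}$ by a continuous deformation. Outside a fixed compact subset of $\C$ it equals the orbit $y_{\epsilon v}(t)$, so $\partial_su_\epsilon$ and $\delbar_{f(\epsilon v)}u_\epsilon$ vanish there. Taylor's formula therefore gives
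\begin{align*}
\|\partial_su_\epsilon\|^2&=\epsilon^2\|\partial_s\xi+\beta'\eta_v\|^2+O(\epsilon^3),\\
\|\delbar_{f(\epsilon v)}u_\epsilon\|^2&=\epsilon^2\|D(v,\xi)\|^2+O(\epsilon^3),\\
2\big(L-L^+(f(\epsilon v))\big)&=\epsilon^2Q(v)+O(\epsilon^3).
\end{align*}
Here $\eta_v=\frac{d}{d\epsilon}\big|_{\epsilon=0}\,y_{\epsilon v}$, and $Q$ is minus the Hessian of $L^+\circ f$ at $0$, which is positive definite. Apply \eqref{eq.energy} to $u_\epsilon$, divide by $\epsilon^2$ and let $\epsilon\to0$. The result is
\begin{equation}\label{eq.linear}
\|\partial_s\xi+\beta'\eta_v\|^2+Q(v)\leq\|D(v,\xi)\|^2 .
\end{equation}

Both sides are continuous in $\xi\in W^{1,2}$, so \eqref{eq.linear} holds for all such $\xi$. By (F1) it applies to the kernel of $D$. If $D(v,\xi)=0$, then $Q(v)=0$ and so $v=0$. Next $\partial_s\xi=0$, and $\xi=0$ because it decays. Thus $D$ is injective.

In particular its restriction to $v=0$ is injective, so the index $2n-\mu(o)$ of this restriction is non-positive. Theorem \ref{thm.index} now gives $\mu(o)=2n+k$. So $D$ is injective of index zero, and is an isomorphism.
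\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Suppose the class in \eqref{eq.main} is zero. Section \ref{sec.bordism}, applied to the pair $(\cP,\cP\cap\{L^+<L\})$, gives a compact oriented $(k+1)$-manifold $W$, a map $F:W\to\cP$ and points $w_1,\dots,w_N\in\partial W$, with $N\geq1$, such that:
\begin{itemize}
\item in an oriented chart of $\partial W$ centered at $w_i$, the map $F$ equals $f$;
\item $L^+\circ F<L$ at all other points of $\partial W$.
\end{itemize}
We may take $F$ smooth, by a small approximation which leaves it unchanged on $\partial W$ near the $w_i$.

By Lemma \ref{lemma.energy}, any $(w,u)\in\cM(F|_{\partial W},x)$ satisfies
\[
\cA(x)\leq L^+(F(w))\leq L .
\]
So this space is empty if $\cA(x)>L$. For $x=o$ the inequality forces $w=w_i$ for some $i$. By Proposition \ref{prop.regular}, $\cM(F|_{\partial W},o)$ then consists of the $N$ regular points $(w_i,u_{\max})$. They have the same sign, because the equation is the same in all $N$ oriented charts.

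Choose $K$ generic and write $\cM(x)=\cM_K(F,x)$. By (F1), (F2) and $\mu(o)=2n+k$, the space $\cM(o)$ is an oriented $1$-manifold with $N$ boundary points of the same sign. For $\cA(x)>L$, the space $\cM(x)$ is a manifold of dimension $1+\mu(o)-\mu(x)$, lying over the interior of $W$.

Suppose that $\cA(y)\geq L$ and that a sequence in $\cM(y)$ degenerates as in (F3), with a point of $\cM(x)$ in the limit. Then $\cA(x)>L$ and $\cM(x)$ is non-empty, so
\[
\mu(x)\leq\mu(o)+1 .
\]
In \eqref{eq.indexsum} each trajectory contributes at least $1$, and by monotonicity each sphere contributes at least $2$. So if $\mu(y)=\mu(o)+1$ there is no degeneration, and $\cM(y)$ is finite. If $y=o$, the limit is a point of $\cM(x)$ with $\mu(x)=\mu(o)+1$, followed by a single index $1$ trajectory from $x$ to $o$.

Using signed counts, form the finite sum
\[
c=\sum_{\mu(x)=\mu(o)+1,\ \cA(x)>L}\#\cM(x)\cdot x\ \in CF(\gamma).
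\]
By (F4), adding the broken limits makes $\cM(o)$ a compact oriented $1$-manifold, and the added points have signed count $\pm\langle dc,o\rangle$. The signed count of its whole boundary is zero, so
\[
N=\pm\langle dc,o\rangle .
\]
The right hand side vanishes because $\gamma$ is robust. This contradicts $N\geq1$.
\end{proof}

\end{document}
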